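\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\operatorname{E}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\List}{\operatorname{List}}

\title{\bfseries Learning Uniform Hypergraphs in Few Rounds\\ via Affine Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-detecting query tells whether a chosen set of vertices contains an edge of a hidden hypergraph. We ask how many rounds of such queries a randomized algorithm needs to learn an arbitrary $r$-uniform hypergraph with $n$ vertices and at most $m$ edges from $\bigO(m\log n)$ queries, where $r$ is fixed and $m$ is known. For graphs, the best two-round algorithm uses $\bigO(m^{4/3}\log n)$ queries, and Abasi and Bshouty left the two-round complexity open. For $r\ge3$, the algorithm of Angluin and Chen uses $m\operatorname{polylog}n$ queries in $\bigO(\log^2m)$ rounds. We show that the answer is $\log_\varphi r+\bigO(1)$ rounds, where $\varphi$ is the golden ratio. Our upper and lower bounds differ by at most one round for every $r$. Graphs need exactly two rounds, which settles the problem of Abasi and Bshouty, and the cases $r=3$ and $r=4$ need exactly three and four. More generally, the best exponent of $m$ attainable in $R$ rounds lies between $r^{1/R}-1$ and $r^{1/R}$, and we determine it for $R\le2$. The algorithm adapts affine splitting, which Ta introduced for random graphs, to list the large Fourier coefficients of the query function. It decodes $T$ queries in time $\bigO(T^{1+\delta})$ for any fixed $\delta>0$.
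\end{abstract}

\section{Introduction}

Suppose that certain groups of $r$ chemicals react, and that an experiment on a mixture shows only whether some reaction took place. Identifying the reacting groups is the problem of learning an $r$-uniform hypergraph from \emph{edge-detecting queries}~\cite{AC06}. Equivalently, one learns a monotone DNF with terms of length $r$ from membership queries. With $n$ vertices and up to $m\le n^{r-\Omega(1)}$ edges, a counting argument shows that $\Omega(m\log n)$ queries are necessary. Experiments are slow but can be run side by side, so we want to meet this bound in as few \emph{rounds} as possible.

For graphs, this question was raised by Angluin and Chen~\cite{AC08} and studied in detail by Abasi and Bshouty~\cite{AB19}. When $m$ is known, a Monte Carlo algorithm can use $\bigO(m\log n)$ queries in three rounds, whereas one round forces a quadratic dependence on $m$. For two rounds, \cite{AB19} gives $\bigO(m^{4/3}\log n)$ queries in general and $\bigO(m\log n)$ when $n$ is exponentially large in $m$, and lists the true complexity as open. The same gap remains there for three-round Las Vegas algorithms.

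Much less is known for $r\ge3$. Angluin and Chen~\cite{AC06} use $\bigO(2^{4r}m\operatorname{poly}(r,\log n))$ queries in $\bigO(\min\{2^r(\log m+r)^2,(\log m+r)^3\})$ rounds. To our knowledge, it was not known, even for $r=3$, whether a near-linear number of queries is possible in a number of rounds independent of $m$ and $n$. Random hypergraphs are easier: one round of $\bigO(m\log n)$ queries suffices~\cite{LFS19,ART25}. For random graphs, the \emph{affine splitting} scheme of Ta~\cite{Ta26} also decodes in $\bigO(m\log n)$ time.

We carry affine splitting over to arbitrary uniform hypergraphs. Together with a new lower bound, this determines the required number of rounds to within one for every $r$.

\paragraph{Challenges.}
In an arbitrary hypergraph, a small vertex set may lie in many edges. Queries containing it are then uninformative unless they are very sparse, and sparse queries rarely contain it unless it has been inserted on purpose. Such sets must therefore be found first. They can overlap and hide one another, so we have to bound both their number and the time it takes to uncover them. Moreover, they are not edges, and no single outcome reveals or excludes them.

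\subsection{Main Result and Contributions}

Let $F_0=0,F_1=1,F_2=1,F_3=2,\ldots$ be the Fibonacci numbers, and let $\varphi=(1+\sqrt5)/2$. The central part of Theorem~\ref{thm:main} reads as follows.
\begin{quote}
\textbf{Main result.}
Fix $r\ge2$ and $R\ge1$. If $r\le\max\{R,\,1.8\,\varphi^{R-2}\}$, then every $r$-uniform hypergraph with at most $m$ edges can be learned with high probability from $\bigO(m\log n)$ queries in $R$ rounds. If $r>F_{R+1}\approx1.894\,\varphi^{R-2}$ and $n\ge m$, then $R$ rounds require $m^{1+\Omega(1)}$ queries.
\end{quote}
The paper makes three contributions, which Table~\ref{tab:comparison} places next to earlier bounds.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item \emph{Graphs.} We attain $\bigO(m\log n)$ queries in two rounds with a Monte Carlo algorithm and in three rounds with a Las Vegas algorithm. Both round counts are optimal.
\item \emph{Hypergraphs.} For fixed $r$, we reduce the number of rounds from $\bigO(\log^2m)$ to $\log_\varphi r+\bigO(1)$ and the number of queries to $\bigO(m\log n)$. We prove that at most one further round can be saved.
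\item \emph{The cost of fewer rounds.} In $R$ rounds, $\bigO(m^{r^{1/R}}\log n)$ queries suffice and $\Omega(m^{r^{1/R}-1})$ are necessary. For two rounds we find the exact exponent for every $r$. For example, it is $4/3$ when $r=3$.
\end{enumerate}
We do not decide between the two possible round counts when $\max\{R,1.8\varphi^{R-2}\}<r\le F_{R+1}$ for some $R$, that is, when $r$ is a Fibonacci number at least $5$ or lies within about five percent below one. Our constants also grow faster with $r$ than those of~\cite{AC06}, so the improvement concerns fixed $r$.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Reference}&\textbf{Edge size}&\textbf{Type}&\textbf{Rounds}&\textbf{Queries}\\\hline
\cite{AC08,AB19}&$2$&Monte Carlo&$3$&$\bigO(m\log n)$\\
\cite{AB19}&$2$&Monte Carlo&$2$&$\bigO(m^{4/3}\log n)$\\
\textbf{This work}&$2$&Monte Carlo&$2$&$\bigO(m\log n)$\\\hline
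\cite{AB19}&$2$&Las Vegas&$3$&$\bigO(m^{4/3}\log n)$\\
\textbf{This work}&$2$&Las Vegas&$3$&$\bigO(m\log n)$\\\hline
\cite{AC06}&fixed $r$&Monte Carlo&$\bigO(\log^2m)$&$m\operatorname{polylog}n$\\
\textbf{This work}&fixed $r$&Monte Carlo&$\log_\varphi r+\bigO(1)$&$\bigO(m\log n)$\\\hline
\end{tabular}
\caption{Randomized algorithms for arbitrary inputs with at most $m$ edges, where $m$ is known.}
\label{tab:comparison}
\end{table}

\subsection{Related Work}

\emph{Learning arbitrary hypergraphs.}
The closest works are~\cite{AC06,AC08,AB19}. The idea of fixing a set of large degree, sampling the other vertices at a rate suited to it, and charging the queries to that degree is due to Angluin and Chen. Deterministic non-adaptive designs appear in~\cite{ABM18}, and multistage algorithms for few edges in~\cite{DVPS16}.

\emph{Splitting decoders.}
Fast non-adaptive splitting comes from group testing~\cite{PS20,CN20}, where a version for noisy outcomes has a time exponent $1+\delta$, as ours does~\cite{PST23}. It was applied to random graphs in~\cite{TS25} and to random $3$-uniform hypergraphs in~\cite{PT26}. Ta~\cite{Ta26} assigns a random affine line to each block of vertices, so that the query shared by two blocks is found by solving a linear equation. Our design is the higher-dimensional form of this construction. Bounding a tree search by Parseval's identity follows Goldreich--Levin~\cite{GL89} and Kushilevitz--Mansour~\cite{KM93}, here in the biased Fourier basis~\cite{OD14}.

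\emph{Lower bounds on rounds.}
Layered instances that give up one layer per round go back to~\cite{KUW88}. Balkanski, Hanguir, and Wang~\cite{BHW22} use layers of growing edge size to prove that learning non-uniform hypermatchings with polynomially many queries takes $\Omega(\log\log n)$ rounds. The lower bounds of~\cite{AB19} hide one vertex of large degree among many candidates. Our instances combine both ideas, with all edges of the same size. Trade-offs for finding just one edge of a graph are studied in~\cite{KN22}.

\subsection{Technical Overview}

\emph{The case of graphs.}
A query at \emph{scale} $s$ contains each vertex with probability $1/s$. When $s$ is a large multiple of $\sqrt m$ or more, $\bigO(s\log n)$ such queries show which vertices have degree of order at least $s$. Summed over the scales $s=\bigO(m)$ that are powers of two, this costs $\bigO(m\log n)$. So the first round already yields the large degrees up to constant factors. The second round spends $\bigO(d\log n)$ queries on each vertex of large degree $d$.

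\emph{Significant sets.}
For hypergraphs, we replace vertices of large degree by sets with a large Fourier coefficient at scale $s$. By Bessel's inequality, only $\bigO(s^j)$ such \emph{significant} sets extend a given set by $j$ vertices. The same bound holds for blocks of vertices under any partition. It therefore limits the candidates of a splitting decoder on every input, and takes the place of the typical-graph conditions in~\cite{Ta26}. Affine splitting then lists the significant extensions with $\bigO(s^j\log n)$ queries.

\emph{Anchors.}
Between rounds, the algorithm keeps \emph{anchors} $(C,s)$, where $C$ is a union of significant sets. An anchor gets a budget proportional to $s^{r-|C|}$ and lists all the extensions it can afford. We show that the quantities $s^{r-|C|}$ sum to $\bigO(m)$.

\emph{The Fibonacci numbers.}
Consider nested sets $C_0\subset C_1\subset\cdots$, where $C_i$ has $r-k_i$ vertices and lies in $m$ well-spread edges. A query containing $C_{i+1}$ is almost surely positive unless its scale is at least about $m^{1/k_{i+1}}$. At that scale, a learner who knows only $C_i$ needs $m^{(k_i-k_{i+2})/k_{i+1}}$ queries to hit $C_{i+2}$. This exceeds $m$ exactly when $k_i>k_{i+1}+k_{i+2}$. We formalize such chains as \emph{profiles}. An edge missed by the algorithm yields a profile, and a profile satisfying a monotonicity condition yields a hard instance.

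\paragraph{Organization.}
Section~\ref{sec:prelim} defines the model, significant sets, and profiles. Section~\ref{sec:design} gives the algorithm, and Section~\ref{sec:analysis} proves the upper and lower bounds. Two technical lemmas are proved in the appendix.

\section{Problem Setup and Preliminaries}
\label{sec:prelim}

This section fixes the model and collects the structural facts on which the algorithm rests.

\paragraph{Notation.}
The hidden hypergraph is $H=(V,E)$, where $V=[n]$, $E\subseteq\binom Vr$, and $|E|\le m\le\binom nr$. The learner knows $n$, $r$, and $m$. The degree $d(B)$ is the number of edges containing $B$. The parameters $r\ge2$, $R\ge1$, and $\delta\in(0,1]$ are fixed. Implied constants may depend on them, except in the expression $\log_\varphi r+\bigO(1)$. Since $m$ is only an upper bound, we assume that it exceeds a sufficiently large constant. A \emph{$q$-sample} of a set contains each element independently with probability $q$.

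\paragraph{Query model.}
A query $S\subseteq V$ returns $Y(S)=1$ (\emph{positive}) if $S$ contains an edge, and $Y(S)=0$ (\emph{negative}) otherwise. An $R$-round algorithm submits $R$ batches of queries, each chosen from the outcomes of earlier batches. A Monte Carlo algorithm obeys its query bound on every run and outputs $E$ with probability at least $2/3$ on every input. A Las Vegas algorithm always outputs $E$, and its queries are counted in expectation.

\subsection{Mathematical and Computational Assumptions}

As in~\cite{Ta26}, decoding takes place on a word-RAM with $\Theta(\log n)$-bit words, and the design and the outcomes are stored in arrays. In our case, the design consists of random labels, affine coefficients, the vertex lists of blocks, and tables for field arithmetic. It has size polynomial in $n$ and is generated before the first round, independently of $H$. Given the design, every query has a description of $\bigO(1)$ words. Decoding time covers all computation between and after the rounds. It excludes generating the design and expanding queries into vertex lists, both of which take polynomial time. The bounds on queries and rounds do not depend on these conventions.

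\subsection{Significant Sets}

Put $\eta:=2^{-r-2}$. A \emph{scale} is a power of two in $[m^{1/r},2m/\eta]$, and $s_0$ is the smallest scale. For a scale $s$, a set $X$ with $|X|\le r$, and a $1/s$-sample $S$ of $V$, define
\[
\pi_s(X):=\E[Y(X\cup S)],\qquad
\Delta_s(X):=\sum_{X'\subseteq X}(-1)^{|X\setminus X'|}\pi_s(X').
\]
The probability $\pi_s(X)$ is non-decreasing in $X$ and non-increasing in $s$. We call $X$ \emph{$\eps$-significant at scale $s$} if $|\Delta_s(X)|\ge\eps$.

\begin{fact}\label{fact:basic}
Let $|X|\le r$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $\pi_s(X)\ge2^{-r}|\Delta_s(X)|$.
\item Some $X'\subseteq X$ has $\Delta_s(X')\ge2^{-r}\pi_s(X)$.
\item $\pi_s(X)\le m\,s^{|X|-r}$ and $\pi_s(X)\le\sum_{B\subseteq X}d(B)\,s^{|B|-r}$.
\item If $|X|=r$ and $X\notin E$, then $\pi_s(X)\le\sum_{v\in X}\pi_s(X\setminus\{v\})$.
\end{enumerate}
\end{fact}

\begin{proof}
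Monotonicity gives (i), and the inversion formula $\pi_s(X)=\sum_{X'\subseteq X}\Delta_s(X')$ gives (ii). Both parts of (iii) follow from the union bound $\pi_s(X)\le\sum_{f\in E}s^{-|f\setminus X|}$. For (iv), an edge inside $X\cup S$ differs from $X$, so it misses some $v\in X$.
\end{proof}

The decoder works with the same quantities for blocks. A map $h:V\to[g]$ partitions $V$ into the \emph{blocks} $h^{-1}(u)$, some of which may be empty. For $I\subseteq V$, $U\subseteq[g]$, and a $1/s$-sample $Q$ of $[g]$, let
\begin{align}
\pi^h_s(I,U)&:=\E_Q\bigl[Y\bigl(I\cup h^{-1}(U\cup Q)\bigr)\bigr],\notag\\
\Delta^h_s(I,U)&:=\sum_{I'\subseteq I}\sum_{U'\subseteq U}(-1)^{|I\setminus I'|+|U\setminus U'|}\pi^h_s(I',U').\label{eq:block-delta}
\end{align}
For $h=\id$ and $A\subseteq V\setminus I$, we have $\pi_s^{\id}(I,A)=\pi_s(I\cup A)$ and $\Delta_s^{\id}(I,A)=\Delta_s(I\cup A)$.

\begin{lemma}\label{lem:bessel}
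For every $h$, every $I$ with $|I|\le r$, and every $j\ge0$, at most $4^r\eps^{-2}s^j$ sets $U$ of size $j$ satisfy $|\Delta^h_s(I,U)|\ge\eps$. In particular, at most this many sets $X\supseteq I$ of size $|I|+j$ are $\eps$-significant at scale $s$.
\end{lemma}

\begin{proof}
Let $f(Q):=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}Y(I'\cup h^{-1}(Q))$, so that $|f|\le2^r$. Let $\xi_u$ be the indicator of $u\in Q$. Since $\E[f(U'\cup Q)]=\E[f(Q)\prod_{u\in U'}s\xi_u]$, we have
\[
\Delta^h_s(I,U)=\E\Bigl[f(Q)\prod_{u\in U}(s\xi_u-1)\Bigr].
\]
For distinct $U$ these products are orthogonal, and their second moments are $(s-1)^{|U|}$. Bessel's inequality gives $\sum_{|U|=j}\Delta^h_s(I,U)^2\le4^r(s-1)^j$.
\end{proof}

A random partition into sufficiently many blocks nearly preserves $\pi_s$. The proof is in Appendix~\ref{app:hash}.

\begin{lemma}\label{lem:hash}
Let $|I\cup A|\le r$, $K\ge1$, and $g\ge Ks$. For a uniformly random map $h:V\to[g]$,
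\[
\E_h\Bigl[\bigl(\pi^h_s(I,h(A))-\pi_s(I\cup A)\bigr)^2\Bigr]=\bigO(K^{-1/2}+s^{-1}).
\]
\end{lemma}

\subsection{Profiles}

A profile describes a chain of nested sets. The $i$-th set has $r-k_i$ vertices and matters at scale $m^{\sigma_i}$.

\begin{definition}
A \emph{profile} for $(r,R)$ consists of integers $r=k_0\ge k_1\ge\cdots\ge k_R=1$, $k_{R+1}=0$, and reals $1/r=\sigma_0\le\sigma_1\le\cdots\le\sigma_R$ with $\sigma_ik_i\le1$. Its \emph{value} is $\min_{0\le i<R}\tau_i$, where
\[
\tau_i:=1-\sigma_ik_i+\sigma_{i+1}(k_i-k_{i+2}).
\]
It is \emph{regular} if $\sigma_1k_1\le\cdots\le\sigma_Rk_R$. We write $\alpha=\alpha(r,R)$ for the maximum of $1$ and the values of all profiles.
\end{definition}

The maximum exists by compactness. Appendix~\ref{app:profiles} proves the following estimates.

\begin{lemma}\label{lem:profiles}
\leavevmode
\begin{enumerate}[label=(\roman*),itemsep=1pt]
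\item $\alpha(r,R)\le r^{1/R}$, and $\alpha(r,R)=1$ if $r\le\max\{R,1.8\varphi^{R-2}\}$.
\item If $r>F_{R+1}$, some regular profile has value at least $1+1/(2rR)$.
\item If $r>2^R$, some regular profile has value at least $r^{1/R}-1$.
\item If $R\le2$, some regular profile has value $\alpha(r,R)$. Moreover, $\alpha(r,1)=r$ and
\begin{equation}\label{eq:two}
\alpha(r,2)=(r-1)\max_{k\in[r]}\min\Bigl\{\frac1k,\frac{k+1}{r+k-1}\Bigr\}.
\end{equation}
\end{enumerate}
\end{lemma}

\section{Affine Splitting Approach for Hypergraph Learning}
\label{sec:design}

Each round consists of parallel calls to a non-adaptive procedure $\List(I,j,s,\eps)$. Here $|I|+j\le r$, $s$ is a scale, and $\eps\in(0,1]$ is a constant. The call should find the sets $X\supseteq I$ of size $|I|+j$ that are $\eps$-significant at scale $s$. We describe its queries, then its decoder, and then the choice of calls.

\subsection{Testing Procedure}

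Fix a map $h:V\to[g]$. An \emph{affine family} for $h$ gives each block $u$ an independent uniform pair $(a_u,b_u)\in\F_s^j\times\F_s$. For $z\in\F_s^j$, let $S_z$ be the union of the blocks with $\langle a_u,z\rangle+b_u=0$. The family consists of the $2^{|I|}s^j$ queries
\[
I'\cup S_z,\qquad I'\subseteq I,\quad z\in\F_s^j.
\]
Let $U$ be a set of at most $j$ blocks. If the vectors $(a_u)_{u\in U}$ are linearly independent, Gaussian elimination finds a point $z_U$ satisfying the equations of all $u\in U$. The \emph{reading} of $(I',U)$ is then $Y(I'\cup S_{z_U})$. If the vectors are dependent, the reading is $1$. A reading takes $\bigO(1)$ time.

\begin{proposition}\label{prop:reading}
The expected reading of $(I',U)$ is within $2/s$ of $\pi^h_s(I',U)$.
\end{proposition}

\begin{proof}
The vectors are dependent with probability at most $\sum_{l=0}^{j-1}s^{l-j}\le2/s$. Condition on coefficients of $U$ for which they are independent. This fixes $z_U$, and $S_{z_U}$ contains all blocks of $U$. Every other block $u$ joins $S_{z_U}$ independently with probability $1/s$, because $b_u$ is uniform.
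\end{proof}

Set
\[
M:=m\log n,\quad K:=\lceil M^{\delta/r}\rceil,\quad
L:=\Bigl\lceil\frac{2\log n}{\log K}\Bigr\rceil,\quad
J:=\Bigl\lceil\frac{2r(r+4)}\delta\Bigr\rceil,\quad
\zeta:=2^{-r-3}\eps.
\]
A \emph{hierarchy} gives each vertex an independent uniform label in $[s]\times[K]^L$. For $1\le\ell\le L$, the map $h_\ell$ sends a vertex to the first $\ell+1$ coordinates of its label. Level $\ell$ thus has $sK^\ell$ blocks, each with $K$ children if $\ell<L$.

The call uses $J$ independent hierarchies. It asks $D$ independent affine families for every level of every hierarchy, and $D$ more for $h=\id$. Let $\widehat\pi^h(I',U)$ be the average of the $D$ readings for $h$, and define $\widehat\Delta^h$ from $\widehat\pi^h$ as in~\eqref{eq:block-delta}. An estimate $\widehat\pi^h(I',U)$ is \emph{accurate} if it is within $\zeta$ of $\pi^h_s(I',U)$. Since $2/s\le\zeta/2$ for large $m$, Hoeffding's inequality lets us choose $D=\bigO(\log M)$ so that each fixed estimate is accurate with probability at least $1-M^{-r-6}$. Accurate estimates determine $\Delta^h_s(I,U)$ to within $2^r\zeta=\eps/8$.

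\subsection{Decoding Procedure}

A candidate is a set of $j$ blocks from one level. Its \emph{children} are the $K^j$ sets obtained by replacing each block by one of its children.

\begin{algo}[Decoder of $\List(I,j,s,\eps)$]\label{alg:list}
\leavevmode
\begin{enumerate}[itemsep=1pt]
\item In each hierarchy, take all $j$-sets of level-$1$ blocks as candidates. For $\ell=1,\ldots,L$, retain a candidate $U$ if $|\widehat\Delta^{h_\ell}(I,U)|\ge3\eps/4$. If $\ell<L$, the children of the retained candidates are the candidates at level $\ell+1$.
\item If a candidate is retained at level $L$ and each of its blocks consists of one vertex outside $I$, record the set $A$ of these $j$ vertices.
\item For each recorded $A$ with $|\widehat\Delta^{\id}(I,A)|\ge3\eps/4$, return $X=I\cup A$ and the estimates $\widehat\pi(X'):=\widehat\pi^{\id}(X'\cap I,X'\cap A)$ for all $X'\subseteq X$.
\end{enumerate}
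\end{algo}

\subsection{Combining the Rounds}

An \emph{anchor} is a pair $(C,s)$ of a set with $|C|\le r-1$ and a scale. Its \emph{weight} is $s^{r-|C|}$. Define
\[
\eps_i:=\eta\,4^{-r(R+1-i)}\quad(1\le i\le R),\qquad
\kappa:=2^r/\eps_1,\qquad
\Lambda:=(2\kappa)^rm^{\alpha-1}.
\]

\begin{algo}[The $R$-round learner]\label{alg:main}
Start from $\cA_0:=\{(\varnothing,s_0)\}$ and $\widehat E:=\varnothing$. In round $i=1,\ldots,R$, set $\cA_i:=\varnothing$ and do the following.
\begin{enumerate}[itemsep=1pt]
\item For every $(C,s)\in\cA_{i-1}$, every $I\subseteq C$, every $0\le j\le r-|C|$, and every scale $t\ge s$ with $t^j\le\Lambda s^{r-|C|}$, call $\List(I,j,t,\eps_i)$.
\item For every set $X$ returned by such a call:
\begin{enumerate}[itemsep=1pt]
\item if $|C\cup X|\le r-1$, insert $(C\cup X,t)$ into the set $\cA_i$;
\item if $|X|=r$ and $\widehat\pi(X)-\sum_{v\in X}\widehat\pi(X\setminus\{v\})\ge1/2$, insert $X$ into $\widehat E$.
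\end{enumerate}
\item Stop early if the total weight of $\cA_i$ exceeds $c_0m$, where $c_0$ is the constant in Lemma~\ref{lem:weight}.
\end{enumerate}
The output is $\widehat E$.
\end{algo}

The calls in round $i$ depend only on $\cA_{i-1}$, so their queries form one batch. Different rounds use independent designs. Within a round, calls with the same $j$ and $t$ share a design, which is harmless because we only take union bounds over calls.

\section{Algorithmic Guarantees and Lower Bounds}
\label{sec:analysis}

We state the main theorem and then prove it in four steps. These concern one call, the total weight of the anchors, the progress made in each round, and the hard instances.

\begin{theorem}\label{thm:main}
Fix $r\ge2$, $R\ge1$, and $\delta\in(0,1]$. Let $\alpha=\alpha(r,R)$ and $T:=m^\alpha\log n$.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item Algorithm~\ref{alg:main} asks $\bigO(T)$ queries in $R$ rounds. On every $r$-uniform hypergraph with at most $m$ edges, with probability at least $1-1/m$, it outputs $E$ in decoding time $\bigO(T^{1+\delta})$.
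\item We have $\alpha\le r^{1/R}$, and $\alpha=1$ whenever $r\le\max\{R,1.8\varphi^{R-2}\}$.
\item For $n\ge m$, every $R$-round Monte Carlo algorithm needs $\Omega(m^{r^{1/R}-1})$ queries. It needs $\Omega(m^{1+1/(2rR)})$ queries if $r>F_{R+1}$, and $\Omega(m^\alpha)$ queries if $R\le2$.
\end{enumerate}
\end{theorem}

\subsection{Analysis of One Call}

We say that $\List(I,j,s,\eps)$ \emph{succeeds} if it returns every $\eps$-significant set $X\supseteq I$ of size $|I|+j$, returns only $\eps/2$-significant sets and accurate estimates, and runs in time $\bigO(s^jM^\delta\log n)$.

\begin{lemma}\label{lem:list}
The call asks $\bigO(s^j\log n)$ queries and succeeds with probability $1-\bigO(m^{-4})$.
\end{lemma}

\begin{proof}
Since $\log M=\bigO(\log K)$ and $\log M=\bigO(\log n)$, we have $LD=\bigO(\log n)$. The call asks $2^{|I|}s^j(JL+1)D$ queries, which gives the first claim.

\emph{Workload.}
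Fix the hierarchies. As long as all estimates used are accurate, each retained candidate has $|\Delta_s^{h_\ell}(I,U)|\ge\eps/2$. By Lemma~\ref{lem:bessel}, each level then retains $\bigO(s^j)$ candidates, so each level examines $\bigO((sK)^j)=\bigO(M^{r+1})$ of them. Hence at most $\bigO(M^{r+2})$ estimates are used up to and including the first level with an inaccurate one. The candidates at a level are independent of the families for that level, and likewise in step~3. A union bound shows that all estimates used are accurate with probability $1-\bigO(M^{-4})$. In that case, every returned set is $\eps/2$-significant, and the time is $\bigO(LD(sK)^j)=\bigO(s^jM^\delta\log n)$.

\emph{Completeness.}
Let $X=I\cup A$ be $\eps$-significant, with $A\subseteq V\setminus I$ and $|A|=j$. Call a hierarchy \emph{good} for $X$ if
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item the vertices of $A$ lie in distinct blocks at level $1$, and each is alone in its block at level $L$;
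\item $|\pi_s^{h_\ell}(I',h_\ell(A'))-\pi_s(I'\cup A')|\le\zeta$ for all $\ell$, all $I'\subseteq I$, and all $A'\subseteq A$.
\end{enumerate}
In a good hierarchy, $|\Delta_s^{h_\ell}(I,h_\ell(A))|\ge7\eps/8$ at every level. If the estimates are accurate, $h_\ell(A)$ is therefore retained at every level, and $X$ is returned.

Condition (a) fails with probability at most $r^2/K+r/n$. For (b), put $\ell_0:=\lceil3r/\delta\rceil$. By Lemma~\ref{lem:hash} and Markov's inequality, (b) fails at some level $\ell<\ell_0$ with probability $\bigO(K^{-1/2}+s^{-1})$. Now suppose that $\ell_0\le L$. Level $\ell_0$ has at least $m^3$ blocks. With probability $1-\bigO(1/m)$, the at most $rm+r$ vertices that belong to $A$ or to an edge lie in distinct blocks there, and hence at all later levels. The two probabilities in (b) are then equal for every $\ell\ge\ell_0$.

Since $n,s\ge m^{1/r}$, a hierarchy is good with probability $1-\bigO(m^{-\delta/(2r)})$. The probability that none of the $J$ hierarchies is good is thus $\bigO(m^{-r-4})$. By Lemma~\ref{lem:bessel} there are $\bigO(m^r)$ choices of $X$, and a union bound finishes the proof.
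\end{proof}

\subsection{Global Analysis of the Anchor Weight}

The next lemma charges the anchors of all scales to the edges at once. This avoids losing a factor for the number of scales.

\begin{lemma}\label{lem:weight}
There is a constant $c_0$ such that, if all calls in the first $i$ rounds succeed, then the total weight of $\cA_i$ is at most $c_0m$.
\end{lemma}

\begin{proof}
For $i=0$, the weight is $s_0^r\le2^rm$. Let $i\ge1$ and $(C,s)\in\cA_i$. By construction, $C=X_1\cup\cdots\cup X_i$, where each $X_l$ is $\eps_1/2$-significant at some scale at most $s$, and $X_i$ is so at scale $s$. Fact~\ref{fact:basic}(i) gives $\pi_s(C)\ge2^{-r-1}\eps_1$. By Fact~\ref{fact:basic}(iii), some $B\subseteq C$ satisfies
\begin{equation}\label{eq:charge}
d(B)\ge2^{-2r-1}\eps_1\,s^{r-|B|}.
\end{equation}
Charge the anchor to $(B,s)$.

Fix $(B,s)$. We count the charged sets $C$ through the chain $B_l:=B\cup X_1\cup\cdots\cup X_l$, which runs from $B_0=B$ to $B_i=C$. There are $\bigO(1)$ choices for the sequence of increments $a_l:=|B_l\setminus B_{l-1}|$. Fix one. If $a_l=0$, then $B_l=B_{l-1}$. Otherwise, apply Lemma~\ref{lem:bessel} for each scale $t\le s$ and each of the at most $2^r$ possible intersections $X_l\cap B_{l-1}$. Given $B_{l-1}$, this leaves $\sum_{t\le s}\bigO(t^{a_l})=\bigO(s^{a_l})$ choices for $B_l$. Hence $\bigO(s^a)$ sets of size $|B|+a$ are charged to $(B,s)$, each with weight $s^{r-|B|-a}$. Their total weight, over all $a$, is $\bigO(s^{r-|B|})$.

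Because $|B|\le r-1$, the sum of this bound over the scales satisfying~\eqref{eq:charge} is geometric and is $\bigO(d(B))$. Finally, $\sum_Bd(B)\le2^rm$.
\end{proof}

\subsection{Progress Across Rounds}

For an $r$-set $e$, let $s^*=s^*(e)$ be the smallest scale at which every proper subset $X$ of $e$ has $\pi_{s^*}(X)\le\eta$. By Fact~\ref{fact:basic}(iii), the largest scale has this property. We say that $e$ is \emph{reached} in round $i$ if some $(C,s)\in\cA_{i-1}$ satisfies
\[
C\subset e,\qquad s\le s^*,\qquad (s^*)^{r-|C|}\le\Lambda s^{r-|C|}.
\]
In that case, round $i$ contains the call $\List(C,r-|C|,s^*,\eps_i)$.

\begin{lemma}\label{lem:progress}
If all calls succeed, then every $r$-set is reached in one of the $R$ rounds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weight}, the algorithm does not stop early. Suppose that $e$ is never reached. We construct a profile of value greater than $\alpha$, which is impossible.

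We have $s^*>s_0$, since otherwise $e$ is reached in round $1$. By the minimality of $s^*$, some $(r-1)$-set $e^-\subset e$ has $\pi_{s^*/2}(e^-)>\eta$. Hence $\pi_t(e^-)>\eta$ at every scale $t<s^*$.

\emph{A chain of anchors.}
For $0\le i<R$, we choose $(C_i,s_i)\in\cA_i$ with $C_i\subseteq e^-$ and $s_i<s^*$, starting from $(\varnothing,s_0)$. Write $k_i:=r-|C_i|$. Once $(C_i,s_i)$ is chosen, the fact that $e$ is not reached in round $i+1$ gives
\begin{equation}\label{eq:unreached}
(s^*)^{k_i}>\Lambda s_i^{k_i}\ge(2s_i)^{k_i},
\end{equation}
so $2s_i<s^*$. For $i\le R-2$, call a pair $(X,t)$ \emph{eligible at step $i$} if $t$ is a scale and
\[
X\subseteq e^-,\qquad s_i\le t<s^*,\qquad|\Delta_t(X)|\ge\eps_{i+1},\qquad t^{|X\setminus C_i|}\le\Lambda s_i^{k_i}.
\]
Fact~\ref{fact:basic}(ii), applied to $e^-$, and~\eqref{eq:unreached} provide an eligible pair with $t=2s_i$. Take an eligible pair with the largest $t$, and set $(C_{i+1},s_{i+1}):=(C_i\cup X,t)$. The call $\List(X\cap C_i,|X\setminus C_i|,t,\eps_{i+1})$ is made for $(C_i,s_i)$ and returns $X$. Thus the new anchor belongs to $\cA_{i+1}$.

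End the chain with $C_R:=e^-$, $s_R:=s^*/2$, $k_R:=1$, and $k_{R+1}:=0$. Then $s_{i+1}\ge2s_i$ for all $i<R$. By Fact~\ref{fact:basic}(i) and the choice of $e^-$,
\begin{equation}\label{eq:heavy}
\pi_{s_i}(C_i)\ge2^{-r}\eps_i\qquad(1\le i\le R).
\end{equation}

\emph{No step could have gone further.}
We claim that
\begin{equation}\label{eq:stuck}
(2s_{i+1})^{k_i-k_{i+2}}>\Lambda s_i^{k_i}\qquad(0\le i<R).
\end{equation}
For $i=R-1$, this is~\eqref{eq:unreached}. For $i\le R-2$, let $t:=2s_{i+1}\le s_{i+2}<s^*$. By~\eqref{eq:heavy} and monotonicity, $\pi_t(C_{i+2})\ge2^{-r}\eps_{i+2}$. Fact~\ref{fact:basic}(ii) gives $X\subseteq C_{i+2}$ with $\Delta_t(X)\ge4^{-r}\eps_{i+2}=\eps_{i+1}$. Since $t>s_{i+1}$, the pair $(X,t)$ is not eligible at step $i$, and only the last condition can fail. As $|X\setminus C_i|\le k_i-k_{i+2}$, this proves~\eqref{eq:stuck}.

\emph{The profile.}
By~\eqref{eq:heavy} and Fact~\ref{fact:basic}(iii), $s_i^{k_i}\le\kappa m$ for $i\ge1$, and this also holds for $i=0$. Put $\sigma_i:=\min\{\log_ms_i,1/k_i\}$. These numbers are non-decreasing and $\sigma_0=1/r$, so together with the $k_i$ they form a profile. They satisfy $m^{\sigma_i}\le s_i\le\kappa m^{\sigma_i}$. Substituting in~\eqref{eq:stuck} gives
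\[
(2\kappa)^rm^{\sigma_{i+1}(k_i-k_{i+2})}>(2\kappa)^rm^{\alpha-1+\sigma_ik_i}.
\]
Thus $\tau_i>\alpha$ for every $i<R$.
\end{proof}

\subsection{Hard Instances from Regular Profiles}

We now turn a profile into an actual chain of nested sets, hidden among shorter chains that act as decoys.

\begin{theorem}\label{thm:lower}
Suppose that some regular profile for $(r,R)$ has value $\tau$. For $n\ge m$, every $R$-round Monte Carlo algorithm needs $\Omega(m^\tau)$ queries.
\end{theorem}

\begin{proof}
Let $\mu:=m/c_1$ for a large constant $c_1$. In this proof, $s_i:=\mu^{\sigma_i}$ and $N_i:=\mu/s_i^{k_i}$. Then $N_0=1$, regularity gives $N_1\ge\cdots\ge N_R\ge1$, and
\begin{equation}\label{eq:value}
N_i\,s_{i+1}^{k_i-k_{i+2}}\ge\mu^\tau\qquad(0\le i<R).
\end{equation}

\emph{The construction.}
Choose a uniformly random set $W$ of $r\lceil\mu^{1/r}\rceil$ vertices. A \emph{branch} is a subset of $W$ of size $r-k_1$. The number $N$ of branches satisfies $N\ge\mu^{(r-k_1)/r}\ge N_1$, because $\sigma_1\ge1/r$. Independently for each branch $b$, choose uniformly random pairwise disjoint sets
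\[
A_2,\ldots,A_{R+1},P_1,\ldots,P_R\subseteq V\setminus W,\qquad|A_l|=k_{l-1}-k_l,\quad|P_l|=2r\lceil s_l\rceil.
\]
Sets of different branches may overlap. One branch needs $\bigO(\mu)$ vertices, which are available if $c_1$ is large. Put $C_0:=\varnothing$ and $C_l:=b\cup A_2\cup\cdots\cup A_l$ for $l\ge1$. For $l\le R$, \emph{layer $l$} of the branch consists of the edges $C_l\cup B$ with $B\in\binom{P_l}{k_l}$. Layer $R+1$ is the single edge $C_{R+1}$.

Give each branch an independent \emph{depth}, equal to $i\in[R]$ with probability $N_i/(RN)$ and to $0$ otherwise. Let $H$ consist of all $r$-subsets of $W$ and, for each branch, the layers up to its depth. Choose a branch $b^*$ uniformly and independently. For $1\le i\le R+1$, obtain $H^{(i)}$ from $H$ by resetting the depth of $b^*$ to $i$. From now on, $A_l$, $C_l$, and $P_l$ refer to $b^*$.

We have $H^{(1)}\subseteq\cdots\subseteq H^{(R+1)}$. The last inclusion is strict: only edges of the branch $b^*$ meet $W$ in $b^*$, and its first $R$ layers avoid $A_{R+1}$. By regularity, a branch of depth $i\in[R]$ has $\bigO(s_i^{k_i})=\bigO(\mu/N_i)$ edges. The expected number of such branches is $N_i/R$. Hence $H^{(R+1)}$ has $\bigO(\mu)$ edges in expectation. For large $c_1$, it has at most $m$ edges with probability at least $9/10$.

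\emph{Comparing the runs.}
Fix a deterministic $R$-round algorithm that asks at most $T$ queries, whatever the answers. Let $\cQ_1$ be its first batch. For $1\le i<R$, let $\cQ_{i+1}$ be its batch in round $i+1$ on input $H^{(i)}$. Call a query in $\cQ_{i+1}$ \emph{revealing} if it is negative on $H^{(i+1)}$ and positive on $H^{(R+1)}$.

Suppose that no query is revealing. Then the runs on $H^{(i)},\ldots,H^{(R+1)}$ agree for the first $i$ rounds, by induction on $i$. Indeed, if they agree before round $i$, they all submit $\cQ_i$, and nestedness makes the answers equal. In particular, the algorithm has the same output on $H^{(R)}$ and $H^{(R+1)}$.

\emph{Few queries involve $b^*$.}
Say that a query $S$ \emph{probes} a branch $b$ if $b\subseteq S$ and $|S\cap W|<r$. A query probes at most $2^r$ branches, and a revealing query probes $b^*$. Let $q(b)$ count the queries that probe $b$ in the run on $H$. Given $W$ and $b^*=b$, the law of $H^{(i)}$ is that of $H$ conditioned on $b$ having depth $i$. For $1\le i<R$, the expected number of queries in $\cQ_{i+1}$ that probe $b^*$, given $W$, is therefore at most
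\begin{equation}\label{eq:probes}
\frac1N\sum_b\frac{\E[q(b)\mid W]}{N_i/(RN)}\le\frac{2^rRT}{N_i}.
\end{equation}
For $i=0$, the right-hand side bounds the size of the whole batch $\cQ_1$.

\emph{One query is rarely revealing.}
For $i\ge1$, condition on $W$, on $b^*$, on all other branches, and on the sets $A_l,P_l$ with $l\le i$. This determines $H^{(i)}$, the batch $\cQ_{i+1}$, and which of its queries probe $b^*$. For $i=0$, condition on nothing. Condition further on
\[
Z:=(C_{i+2}\setminus C_i)\cup P_{i+1}.
\]
By symmetry, $C_{i+2}\setminus C_i$ is a uniformly random subset of $Z$ of size $a:=k_i-k_{i+2}$.

A revealing query $S\in\cQ_{i+1}$ contains an edge of $b^*$ from a layer $l\ge i+2$, so $S\supseteq C_{i+2}\supseteq C_{i+1}$. It contains no edge of layer $i+1$, so $|S\cap P_{i+1}|<k_{i+1}$ and $|S\cap Z|<2r$. A fixed query with $|S\cap Z|<2r$ contains $C_{i+2}\setminus C_i$ with probability at most $(2r/|Z|)^a\le s_{i+1}^{-a}$. Combining this with~\eqref{eq:probes} and~\eqref{eq:value}, and summing over $i$, we obtain
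\[
\Pp[\text{some query is revealing}]\le2^rR^2\,T\mu^{-\tau}.
\]

\emph{Conclusion.}
Run a Monte Carlo algorithm on $H^{(R)}$ and $H^{(R+1)}$ with the same seed. With probability at least $\frac9{10}\cdot\frac13$, both inputs have at most $m$ edges and both outputs are correct. The outputs then differ, so some query is revealing. Averaging the last bound over the seed gives $T=\Omega(\mu^\tau)$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider an anchor of weight $w$. Its calls with $j\ge1$ ask $\bigO(\Lambda w\log n)$ queries, by Lemma~\ref{lem:list} and a geometric sum over $t$. Its $\bigO(\log m)$ calls with $j=0$ obey the same bound, since $w\ge m^{1/r}$. The anchors used in any round have total weight at most $c_0m$. Hence every run asks $\bigO(\Lambda m\log n)=\bigO(T)$ queries and makes $\bigO(m)$ calls.

The calls of a round are independent of its design, so all calls succeed with probability $1-\bigO(m^{-3})\ge1-1/m$. Assume that they do. They then take time $\bigO(M^\delta T)=\bigO(T^{1+\delta})$. By Lemma~\ref{lem:bessel} they return $\bigO(\Lambda m)$ sets, so duplicates can be removed by sorting in time $\bigO(T)$.

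For a non-edge, the statistic in step~2(b) is at most $(r+1)\zeta\le1/8$ by Fact~\ref{fact:basic}(iv). Thus $\widehat E\subseteq E$. Now let $e\in E$. Then $\pi_{s^*}(e)=1$, so $\Delta_{s^*}(e)\ge1-2^r\eta=3/4$. By Lemma~\ref{lem:progress}, $e$ is reached, and the corresponding call at scale $s^*$ returns it. Its statistic is at least $1-r\eta-1/8>1/2$. Hence $\widehat E=E$, which proves (i).

Part (ii) is Lemma~\ref{lem:profiles}(i). Part (iii) follows from Theorem~\ref{thm:lower} and Lemma~\ref{lem:profiles}(ii)--(iv), except for its first claim when $r\le2^R$. There the exponent is at most $1$, and the counting bound applies.
\end{proof}

\begin{corollary}
Let $R^*(r)$ be the least number of rounds in which a Monte Carlo algorithm can learn $r$-uniform hypergraphs from $\bigO(m\log n)$ queries for all $m$ and $n$. Let $R_0$ be the least $R$ with $r\le F_{R+1}$. Then $R_0\le R^*(r)\le R_0+1$, so $R^*(r)=\log_\varphi r+\bigO(1)$. Moreover, $R^*(2)=2$, $R^*(3)=3$, and $R^*(4)=4$.
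\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}(iii) with $n=m$ rules out fewer than $R_0$ rounds. Since $r\le F_{R_0+1}\le\varphi^{R_0}\le1.8\varphi^{R_0-1}$, parts (i) and (ii) show that $R_0+1$ rounds suffice. They also show that $r$ rounds suffice, and $R_0=r$ for $r=2,3,4$.
\end{proof}

\begin{corollary}
There is a polynomial-time Las Vegas algorithm that asks $\bigO(m^{\alpha(r,R)}\log n)$ expected queries in $R+1$ rounds. For graphs, this is $\bigO(m\log n)$ queries in three rounds.
\end{corollary}

\begin{proof}
Modify $\List$ to use only the families for $h=\id$, with $D$ a large multiple of $\log n$, and to apply step~3 to every $j$-set $A\subseteq V\setminus I$. With probability $1-\bigO(n^{-r})$, all estimates in all calls are then accurate. In that case Lemmas~\ref{lem:weight} and~\ref{lem:progress} apply, as they do not use the time bound. After Algorithm~\ref{alg:main} stops, query every $r$-set that lies in no negative query, and output the positive ones. This output is always $E$.

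Suppose that all estimates are accurate, and let $e$ be a non-edge. The call that reaches $e$ estimates $\pi_{s^*}(e)$, which is at most $r\eta$ by Fact~\ref{fact:basic}(iv). The estimate is less than $1$, so some reading is $0$. That reading comes from a negative query containing $e$. The last round therefore asks at most $m+\bigO(1)$ queries in expectation.
\end{proof}

Three rounds are optimal for graphs: when $\log n<m=o(\sqrt n)$, two-round Las Vegas algorithms need $\Omega(m^{4/3}(\log n/\log m)^{1/3})$ expected queries~\cite{AB19}.

\appendix

\section{Proof of the Random-Partition Lemma}
\label{app:hash}

We compare two independent samples of blocks. They are almost disjoint, and disjoint sets of blocks give negatively correlated outcomes.

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Let $X:=I\cup A$, $\pi:=\pi_s(X)$, $\nu:=g/s\ge K$, and $\gamma:=K^{-1/2}+s^{-1}$. Condition on the restriction of $h$ to $X$, and put $U:=h(A)$. For $B\subseteq[g]$, let $y(B):=Y(X\cup h^{-1}(B))$. The random variable in the lemma is $\Pi:=\pi_s^h(I,U)=\E_Q[y(U\cup Q)]$.

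\emph{One set of blocks.}
Let $\psi(q)$ be the probability that the union of $X$ and a $q$-sample of $V$ is positive. Then $\E_h[y(B)]=\psi(|B|/g)$ and $\pi=\psi(1/s)$. For $q<q'$, one obtains a $q$-sample by deleting each vertex of a $q'$-sample with probability $1-q/q'$. This destroys a given edge with probability at most $r(1-q/q')$, so $0\le\psi(q')-\psi(q)\le r(1-q/q')$. It follows that
\begin{equation}\label{eq:lipschitz}
\bigl|\E_h[y(B)]-\pi\bigr|\le\theta(B):=r\,\bigl||B|/\nu-1\bigr|.
\end{equation}

\emph{Two disjoint sets of blocks.}
Let $B\cap B'=\varnothing$. Give each $v\notin X$ the value $1$ if $h(v)\in B$, the value $-1$ if $h(v)\in B'$, and $0$ otherwise. These values are independent, $y(B)$ is non-decreasing in them, and $y(B')$ is non-increasing. Harris's inequality~\cite{Har60} states that two such functions of independent variables have non-positive covariance. With~\eqref{eq:lipschitz}, this gives
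\begin{equation}\label{eq:harris}
\E_h[y(B)y(B')]\le\pi^2+\theta(B)+\theta(B').
\end{equation}

\emph{The moments.}
Let $Q_1,Q_2$ be independent $1/s$-samples of $[g]$. Put $B_i:=U\cup Q_i$ and $B_i^\circ:=B_i\setminus B_{3-i}$. We have $\E[||B_i|-\nu|]\le\sqrt\nu+r$ and $\E[|B_1\cap B_2|]\le r+\nu/s$. Thus $\theta$ has expectation $\bigO(\gamma)$ on each of the four sets. In particular, $\E_h[\Pi]=\pi\pm\bigO(\gamma)$. By monotonicity,
\[
y(B_1)y(B_2)\le y(B_1^\circ)y(B_2^\circ)+\sum_{i=1,2}\bigl(y(B_i)-y(B_i^\circ)\bigr).
\]
Taking expectations and using~\eqref{eq:lipschitz} and~\eqref{eq:harris} gives $\E_h[\Pi^2]\le\pi^2+\bigO(\gamma)$. Hence $\E_h[(\Pi-\pi)^2]=\bigO(\gamma)$.
\end{proof}

\section{Proof of the Profile Lemma}
\label{app:profiles}

Part (i) multiplies the constraints along the chain. The other parts exhibit explicit profiles.

\begin{proof}[Proof of Lemma~\ref{lem:profiles}]
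\emph{Part (i).}
Suppose that a profile has value $a\ge1$. Since $\sigma_ik_i\le1$,
\[
\sigma_{i+1}k_i\ge a-1+\sigma_ik_i\ge a\,\sigma_ik_i\qquad(0\le i<R).
\]
Thus $1\ge\sigma_R\ge a^R/r$, which proves $\alpha\le r^{1/R}$.

The second claim is vacuous for $R=1$. Let $R\ge2$, and suppose that a profile has value greater than $1$. For $0\le i\le R-2$, put $x_i:=\sigma_i/\sigma_{i+1}$ and $y_i:=k_{i+2}/k_i$. The inequality $\tau_i>1$ is equivalent to $x_i+y_i<1$. Therefore
\[
\frac1{\sigma_{i+1}}<\frac1{\sigma_i}-\frac{k_{i+2}}{\sigma_ik_i}\le\frac1{\sigma_i}-1.
\]
Summing gives $1\le1/\sigma_{R-1}<r-(R-1)$, so $r>R$.

Next, positive numbers with $x+y<1$ satisfy $x^by<b^b/(b+1)^{b+1}$ for every $b>0$. We apply this with $b=\varphi+1$ for $i=0$ and with $b=\varphi$ for $i\ge1$. Using $\varphi+1=\varphi^2$ and $\varphi+2=\sqrt5\,\varphi$, we get
\[
x_0^{\varphi+1}y_0<\varphi^\varphi\,5^{-(\varphi+2)/2},\qquad x_i^\varphi y_i<\varphi^{-(\varphi+2)}\quad(1\le i\le R-2).
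\]
The product of the left-hand sides telescopes:
\[
x_0\prod_{i=0}^{R-2}x_i^\varphi y_i
=\frac1{r\sigma_1}\cdot\frac1{(r\sigma_{R-1})^\varphi}\cdot\frac{k_{R-1}k_R}{rk_1}\ge r^{-(\varphi+2)},
\]
where we used $\sigma_1k_1\le1$ and $\sigma_{R-1}\le1$. Comparing the two bounds yields
\[
r>\sqrt5\,\varphi^{-1/\sqrt5}\,\varphi^{R-2}>1.8\,\varphi^{R-2},
\]
because $\sqrt5\,\varphi^{-1/\sqrt5}=1.803\ldots$.

\emph{Part (ii).}
Let $\beta:=1/(2rR)$. For $1\le i\le R$, set $k_i:=F_{R+1-i}$ and $\sigma_i:=(1-(R-i)\beta)/k_i$. For $1\le i<R$, we have $k_i-k_{i+2}=k_{i+1}$, so $\tau_i=1+\beta$. Since $r-k_2\ge F_R+1$ and $F_R\le r$,
\[
\tau_0=\sigma_1(r-k_2)\ge\bigl(1-(R-1)\beta\bigr)\Bigl(1+\frac1r\Bigr)\ge1+\frac1r-2(R-1)\beta\ge1+\beta.
\]
This also shows that $\sigma_1>1/r$. Both $\sigma_i$ and $\sigma_ik_i$ increase for $i\ge1$, so these numbers form a regular profile.

\emph{Part (iii).}
Let $a:=r^{1/R}-1>1$. Starting from $k_{R+1}=0$ and $k_R=1$, define $k_i:=\lceil ak_{i+1}\rceil+k_{i+2}$ for $i=R-1,\ldots,1$. By induction, $k_{i+1}<k_i\le(a+1)k_{i+1}$. Hence $ak_1+k_2\le(a+1)k_1\le(a+1)^R=r$. With $k_0=r$ and $\sigma_i:=1/k_i$, the profile is regular, and $\tau_i=(k_i-k_{i+2})/k_{i+1}\ge a$ for every $i<R$.

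\emph{Part (iv).}
Raising $\sigma_R$ to $1$ cannot decrease the value, and for $R\le2$ it makes the profile regular. For $R=1$, the value is then $r$. For $R=2$ and $k_1=k$, it is
\[
\min\{\sigma_1(r-1),\ 1+k-\sigma_1k\},\qquad 1/r\le\sigma_1\le1/k.
\]
The first term increases with $\sigma_1$, the second decreases, and they are equal at $(k+1)/(r+k-1)\ge1/r$. The best $\sigma_1$ is thus the smaller of this number and $1/k$. The choice $k=1$ has value $2(r-1)/r\ge1$, so maximizing over $k$ gives~\eqref{eq:two}.
\end{proof}

\end{document}
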